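\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Catalysis under local unitaries needs four parties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine for how many parties a catalyst can change the local unitary class of a pure state. For three parties it cannot: if \(\psi\otimes\chi\) and \(\phi\otimes\chi\) are related by local unitaries, then so are \(\psi\) and \(\phi\), even when \(\chi\) is infinite-dimensional. For four parties it can, already in local dimension four. The threshold is the same if one takes several copies instead of a catalyst. We also show that five-party qubit stabiliser states do not decompose uniquely into indecomposable ones, which answers a question of Englbrecht, Kraft and Kraus, and that uniqueness fails in every odd prime dimension as well.
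\end{abstract}

\section{Introduction}

Entanglement catalysis goes back to Jonathan and Plenio \cite{JP}. They found pure states such that \(\psi\) cannot be turned into \(\phi\) by local operations and classical communication (LOCC), while \(\psi\otimes\chi\) can be turned into \(\phi\otimes\chi\). They also proved that, for two parties, such a process is never reversible. In particular, if \(\cong\) denotes equivalence under local unitaries, then bipartite states obey the \emph{cancellation law}
\begin{equation}\label{eq:law}
\psi\otimes\chi\cong\phi\otimes\chi\quad\Longrightarrow\quad\psi\cong\phi.
\end{equation}
The proof compares Schmidt coefficients, and these no longer classify states when there are more parties. Multipartite catalysts have been found for stochastic LOCC \cite{CCDJW} and for deterministic LOCC \cite{NGHK}. It is also shown in \cite{NGHK} that local unitaries can change the class of \(\psi\) when \(\chi\) is allowed to change too. See \cite{LWN} for a survey. As far as we know, \eqref{eq:law} has been neither proved nor disproved for any number \(n\geq3\) of parties.

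Here we decide it for every \(n\): the cancellation law holds if and only if \(n\leq3\). The same is true of the implication \(\psi^{\otimes N}\cong\phi^{\otimes N}\Rightarrow\psi\cong\phi\). More precisely, for any \(n\), a state \(\chi\) can be cancelled unless at least four of its one-party marginals have a repeated nonzero eigenvalue. On the other hand, there are two inequivalent states of four ququarts, differing in the sign of one coefficient, such that the first is a catalyst for its own conversion into the second.

A related problem concerns stabiliser states whose qudits are divided among \(n\) parties. For \(n=3\), such a state decomposes uniquely into GHZ states, Bell pairs and unentangled qubits \cite{BFG}. Englbrecht, Kraft and Kraus \cite{EKK} asked whether the decomposition of a qubit stabiliser state into indecomposable ones is unique for all \(n\), and stated that it is for qudits of odd prime dimension. We give five-party counterexamples in every prime dimension. This answers the question and corrects the statement.

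Several ideas that we use come from earlier work. Deducing cancellation from multiplicative invariants that do not vanish is the method of Lov\'asz \cite{Lovasz}. To deal with invariants that may vanish, we insert powers of positive operators into them. This was done by van Luijk, Werner and Wilming \cite[Proposition~1]{LWW}, whose cancellation theorem for tuples of positive matrices is the closest result to ours that we know. The new step is to apply this to the completely positive map of the catalyst, which in the limit becomes a homomorphism on a subalgebra. Our four-party states are the tetrahedron weights of Dijkgraaf--Witten theory \cite{DW}. The link between local unitary invariants and topological partition functions is studied in \cite{DGP}.

Section~\ref{sec:prelim} fixes the terminology and recalls the polynomial invariants of a state. Section~\ref{sec:three} contains the cancellation theorem, and Section~\ref{sec:four} the four-party counterexamples. Consequences for mixed states, LOCC and stabiliser states follow in Section~\ref{sec:applications}.

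\section{Preliminaries}\label{sec:prelim}

\subsection{Equivalent states and catalysts}

An \emph{\(n\)-partite state} is a nonzero vector \(\psi\in H_1\otimes\cdots\otimes H_n\), not necessarily normalised. We write \(\rho_j(\psi)\) for the partial trace of \(\ket\psi\bra\psi\) over all parties other than \(j\). A tensor product of \(n\)-partite states is again \(n\)-partite, with party \(j\) holding the \(j\)-th part of each factor. The \(H_j\) may be one-dimensional, so an \(n\)-partite state is also an \((n+1)\)-partite state.

The states \(\psi\) and \(\phi\) are always finite-dimensional. The state \(\chi\) may live on arbitrary separable Hilbert spaces.

\begin{definition}
Two states \(\xi\) and \(\eta\) are \emph{equivalent}, written \(\xi\cong\eta\), if there are unitaries \(U_j\) from the support of \(\rho_j(\xi)\) onto the support of \(\rho_j(\eta)\) such that \((U_1\otimes\cdots\otimes U_n)\xi=\eta\). A state \(\chi\) is a \emph{catalyst} for the pair \((\psi,\phi)\) if \(\psi\otimes\chi\cong\phi\otimes\chi\).
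\end{definition}

For states in the same finite-dimensional space, this is the usual local unitary equivalence. The parties are never permuted.

The construction in the next lemma is due to Duan, Feng, Li and Ying, who used it for LOCC.

\begin{lemma}[{cf.\ \cite{DFLY}}]\label{lemma:copies}
If \(\psi^{\otimes N}\cong\phi^{\otimes N}\) for some \(N\geq1\), then \((\psi,\phi)\) has a catalyst.
\end{lemma}
\begin{proof}
Let \(\bigoplus_k\xi_k\) denote the sum of the states \(\xi_k\), placed in mutually orthogonal subspaces at every party. Put \(\chi=\bigoplus_{k=0}^{N-1}\psi^{\otimes k}\otimes\phi^{\otimes(N-1-k)}\). Then
\[\psi\otimes\chi\cong\bigoplus_{k=1}^{N}\psi^{\otimes k}\otimes\phi^{\otimes(N-k)}\cong\bigoplus_{k=0}^{N-1}\psi^{\otimes k}\otimes\phi^{\otimes(N-k)}\cong\phi\otimes\chi.\qedhere\]
\end{proof}

\subsection{Polynomial invariants}

Fix an orthonormal basis of each \(H_j\), indexed by a set \(\Lambda_j\), and regard a state as a function on \(\Lambda_1\times\cdots\times\Lambda_n\).

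\begin{definition}
Let \(\pi=(\pi_1,\dots,\pi_n)\) be a tuple of permutations of a set \(\Omega\) of size \(t\). Define
\begin{equation}\label{eq:inv}
I_\pi(\xi)=\sum_{x_1,\dots,x_n}\ \prod_{a\in\Omega}\xi\big(x_1(a),\dots,x_n(a)\big)\,\overline{\xi\big(x_1(\pi_1a),\dots,x_n(\pi_na)\big)},
\end{equation}
where \(x_j\) runs over the maps \(\Omega\to\Lambda_j\).
\end{definition}

Equivalently, \(I_\pi(\xi)=\bra{\xi^{\otimes t}}P_\pi\ket{\xi^{\otimes t}}\), where the unitary \(P_\pi\) permutes the \(t\) copies of each \(H_j\). This form of the definition also applies in infinite dimension. It shows that \(I_\pi\) is continuous, that it takes the same value on equivalent states, and that
\[I_\pi(\xi\otimes\eta)=I_\pi(\xi)I_\pi(\eta).\]

The \(I_\pi\) span the polynomials in \(\xi\) and \(\overline\xi\) that are invariant under local unitaries. Since invariant polynomials separate the orbits of a compact group, one has the following.

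\begin{theorem}[\cite{GRB,Rains}]\label{thm:complete}
Two finite-dimensional states \(\psi\) and \(\phi\) are equivalent if and only if \(I_\pi(\psi)=I_\pi(\phi)\) for all \(t\) and all \(\pi\).
\end{theorem}

\begin{corollary}\label{cor:criterion}
If \(\chi\) is a catalyst for \((\psi,\phi)\), then \(I_\pi(\psi)=I_\pi(\phi)\) whenever \(I_\pi(\chi)\neq0\). For finite-dimensional \(\chi\), the converse holds too.
\end{corollary}
\begin{proof}
The condition says that \(I_\pi(\psi\otimes\chi)=I_\pi(\phi\otimes\chi)\) for all \(\pi\).
\end{proof}

Our counterexamples are told apart by Gauss sums. For a prime \(p\), put \(\zeta=e^{2\pi i/p}\) and
\[\gamma(k)=\sum_{u\in\FF_p}\zeta^{ku^2}\qquad(k\in\FF_p).\]
If \(p=2\), then \(\gamma(0)=2\) and \(\gamma(1)=0\). If \(p\) is odd and \(\nu\) is a nonsquare, then \(\gamma(\nu)=-\gamma(1)\neq0\). We also use the fact that every element of \(\FF_p\) is a sum of two squares.

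\section{Catalysts shared by three parties}\label{sec:three}

Throughout this section, \(\psi\) and \(\phi\) are fixed \(n\)-partite states, and ``catalyst'' means catalyst for \((\psi,\phi)\). We may assume that \(n\geq3\). The plan is to replace a given catalyst by simpler ones until none of its invariants vanishes.

\subsection{Limits of catalysts}

An \emph{exponential sum} is a function \(m\mapsto\sum_rc_r\lambda_r^m\) on the nonnegative integers, with finitely many \(c_r\in\CC\) and distinct \(\lambda_r>0\). Sums, products and complex conjugates of exponential sums are exponential sums. If an exponential sum vanishes for all large \(m\), then the Vandermonde determinant shows that all \(c_r\) are zero, so it vanishes at \(m=0\) too.

\begin{definition}
A \emph{deformation} is a sequence of maps \(F_0,F_1,\dots\) from states to states, defined at least on all finite-dimensional states, such that \(F_0\) is the identity and:
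\begin{enumerate}[(i)]
\item If \(\xi\cong\eta\), then \(F_m(\xi)\cong F_m(\eta)\).
\item \(F_m(\xi\otimes\eta)\cong F_m(\xi)\otimes F_m(\eta)\).
\item If \(\xi\) is finite-dimensional, then \(m\mapsto I_\pi(F_m(\xi))\) is an exponential sum for every \(\pi\).
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma:limit}
Let \(\chi\) be a catalyst and let \((F_m)\) be a deformation, defined on all states if \(\chi\) is infinite-dimensional. Suppose that there are a finite-dimensional state \(\chi'\) and numbers \(c_m>0\) such that \(I_\pi(c_mF_m(\chi))\to I_\pi(\chi')\) for every \(\pi\). Then \(\chi'\) is a catalyst.
\end{lemma}
\begin{proof}
By (i) and (ii), for all \(m\) and \(\pi\),
\[\big(I_\pi(F_m(\psi))-I_\pi(F_m(\phi))\big)\,I_\pi(c_mF_m(\chi))=0.\]
If \(I_\pi(\chi')\neq0\), then the first factor vanishes for all large \(m\). By (iii), it vanishes for \(m=0\), so \(I_\pi(\psi)=I_\pi(\phi)\). Now apply Corollary~\ref{cor:criterion}.
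\end{proof}

\begin{lemma}\label{lemma:eigen}
Let \(\chi\) be a catalyst. Then there is a catalyst in \(E_1\otimes\cdots\otimes E_n\), where each \(E_j\) is an eigenspace of \(\rho_j(\chi)\) for a nonzero eigenvalue. In particular, there is a finite-dimensional catalyst.
\end{lemma}
\begin{proof}
Every state \(\xi\) is an orthogonal sum \(\sum_\lambda\xi_\lambda\). Here \(\lambda=(\lambda_1,\dots,\lambda_n)\), where \(\lambda_j\) is a nonzero eigenvalue of \(\rho_j(\xi)\), and \(\xi_\lambda\) is the projection of \(\xi\) onto the tensor product of the corresponding eigenspaces. These eigenspaces are finite-dimensional, since \(\rho_j(\xi)\) has finite trace.

For real numbers \(w_1,\dots,w_n>0\), write \(\lambda^w=\prod_j\lambda_j^{w_j}\) and define
\[F_m(\xi)=\big(\rho_1(\xi)^{mw_1}\otimes\cdots\otimes\rho_n(\xi)^{mw_n}\big)\xi=\sum_\lambda(\lambda^w)^m\xi_\lambda.\]
The first expression gives properties (i) and (ii), and the second gives (iii). So this is a deformation, defined on all states.

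Choose \(w\) outside a countable union of hyperplanes, so that the numbers \(\lambda^w\) are distinct for the distinct tuples \(\lambda\) belonging to \(\chi\). Only finitely many of them exceed any given positive number. Hence, among the tuples with \(\chi_\lambda\neq0\), there is a unique one, say \(\mu\), for which \(\mu^w\) is largest. Then \((\mu^w)^{-m}F_m(\chi)\) converges to \(\chi_\mu\) in norm. By Lemma~\ref{lemma:limit}, \(\chi_\mu\) is a catalyst.
\end{proof}

\subsection{States as completely positive maps}

Let \(\xi\) be a finite-dimensional state. Put \(A=H_1\) and \(B=H_2\otimes H_4\otimes\cdots\otimes H_n\), and write the coefficients of \(\xi\) as \(\xi(a,b,c)\), where \(a\), \(b\) and \(c\) index the bases of \(A\), \(B\) and \(H_3\). The \emph{slices} of \(\xi\) are the maps \(M_c:A\to B\) with \(\bra bM_c\ket a=\xi(a,b,c)\). Define
\[\Phi_\xi(X)=\sum_cM_cXM_c^\dagger.\]
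This is a completely positive map from operators on \(A\) to operators on \(B\). Its adjoint for the Hilbert--Schmidt inner product is \(\Phi_\xi^*(Y)=\sum_cM_c^\dagger YM_c\). By the Kraus decomposition, every nonzero completely positive map is of the form \(\Phi_\xi\), for a suitable \(H_3\). We call the numbers
\[\bra b\Phi_\xi\big(\ket a\bra{a'}\big)\ket{b'}=\sum_c\xi(a,b,c)\overline{\xi(a',b',c)}\]
the \emph{entries} of \(\Phi_\xi\).

\begin{lemma}\label{lemma:entries}
\(I_\pi(\xi)\) is a polynomial in the entries of \(\Phi_\xi\), and this polynomial does not depend on \(H_3\). If all entries are nonnegative, then \(I_\pi(\xi)>0\).
\end{lemma}
\begin{proof}
In \eqref{eq:inv}, each value of \(x_3\) appears in one factor \(\xi\) and one factor \(\overline\xi\). Summing over \(x_3\) therefore leaves a sum, over the other \(x_j\), of products of \(t\) entries. If those \(x_j\) are all constant, the product is the \(t\)-th power of an entry with \(a=a'\) and \(b=b'\). Such entries add up to \(\|\xi\|^2\), so one of them is positive.
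\end{proof}

\begin{lemma}\label{lemma:partial}
Let \(\chi\in K_1\otimes K_2\otimes K_3\) be a finite-dimensional catalyst, the spaces of all other parties being one-dimensional. Then there are a finite-dimensional space \(K\) and a catalyst \(\chi'\in K_1\otimes K_2\otimes K\) such that \(\Phi_{\chi'}\) is a partial isometry for the Hilbert--Schmidt inner products.
\end{lemma}
\begin{proof}
For a finite-dimensional \(n\)-partite state \(\xi\), let \(F_m(\xi)\) be the state whose third space has a basis indexed by \(\Lambda_3^{2m+1}\), and whose slices are
\[M_{c_0}M_{c_1}^\dagger M_{c_2}\cdots M_{c_{2m-1}}^\dagger M_{c_{2m}}.\]
We check that this is a deformation. Adding zero coefficients to \(\xi\) only adds zero coefficients to \(F_m(\xi)\). If \(\xi\) is transformed by unitaries \(U_1,\dots,U_n\), then \(F_m(\xi)\) is transformed by the same \(U_j\) for \(j\neq3\), and by \(U_3\otimes\overline{U_3}\otimes\cdots\otimes U_3\) at party \(3\). This proves (i). The slices of \(\xi\otimes\eta\) are the tensor products of the slices of \(\xi\) and \(\eta\), which proves (ii).

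For (iii), take the singular value decomposition \(\Phi_\xi=\sum_{s>0}sV_s\), where the \(V_s\) are partial isometries with mutually orthogonal initial spaces and mutually orthogonal ranges. Then
\begin{equation}\label{eq:svd}
\Phi_{F_m(\xi)}=\Phi_\xi(\Phi_\xi^*\Phi_\xi)^m=\sum_{s>0}s^{2m+1}V_s.
\end{equation}
The entries of this map are exponential sums, so (iii) follows from Lemma~\ref{lemma:entries}.

Now take \(\xi=\chi\), let \(s\) be the largest singular value, and put \(\chi_m=s^{-(2m+1)/2}F_m(\chi)\). By \eqref{eq:svd}, \(\Phi_{\chi_m}\to V_s\). A limit of completely positive maps is completely positive, so \(V_s=\Phi_{\chi'}\) for some \(\chi'\in K_1\otimes K_2\otimes K\). By Lemma~\ref{lemma:entries}, \(I_\pi(\chi_m)\to I_\pi(\chi')\) for every \(\pi\). By Lemma~\ref{lemma:limit}, \(\chi'\) is a catalyst.
\end{proof}

To describe these partial isometries, we need Choi's theorem on the multiplicative domain.

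\begin{theorem}[\cite{Choi}]\label{thm:choi}
Let \(T\) be a unital completely positive map between matrix algebras. Then \(T(X)^\dagger T(X)\leq T(X^\dagger X)\) for all \(X\). The matrices \(X\) such that equality holds for both \(X\) and \(X^\dagger\) form a unital \(*\)-subalgebra, on which \(T\) is a \(*\)-homomorphism.
\end{theorem}

\begin{lemma}\label{lemma:positive}
Let \(\chi\in K_1\otimes K_2\otimes K_3\) be a finite-dimensional state. Suppose that \(\rho_1(\chi)\) and \(\rho_2(\chi)\) are multiples of the identity and that \(\Phi_\chi\) is a partial isometry. Then \(I_\pi(\chi)>0\) for every \(\pi\).
\end{lemma}
\begin{proof}
Both \(\Phi_\chi(\one)=\rho_2(\chi)\) and \(\Phi_\chi^*(\one)=\rho_1(\chi)^{\mathsf T}\) are positive multiples of the identity. So a positive multiple \(T\) of \(\Phi_\chi\) is unital and satisfies \(\tau(T(X))=\tau(X)\), where \(\tau\) is the normalised trace on either space.

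Give both matrix algebras the norm \(\|X\|=\tau(X^\dagger X)^{1/2}\). By Theorem~\ref{thm:choi},
\begin{equation}\label{eq:schwarz}
\|T(X)\|^2=\tau\big(T(X)^\dagger T(X)\big)\leq\tau\big(T(X^\dagger X)\big)=\|X\|^2,
\end{equation}
with equality for \(X=\one\). Thus \(T\) has norm one. It is a scalar multiple of a partial isometry, so it is itself a partial isometry for these norms. Its initial space is
\[\A=(\ker T)^\perp=\{X\mid\|T(X)\|=\|X\|\}.\]
This space is closed under adjoints, because \(T(X^\dagger)=T(X)^\dagger\) and \(\|X^\dagger\|=\|X\|\). Since \(\tau\) is faithful, equality holds in \eqref{eq:schwarz} if and only if \(T(X)^\dagger T(X)=T(X^\dagger X)\). Hence \(\A\) is the subalgebra in Theorem~\ref{thm:choi}, and \(T\) is an injective unital \(*\)-homomorphism on it.

Write \(\A\) as a direct sum of full matrix algebras, indexed by \(\alpha\), with matrix units \(e^\alpha_{rs}\). There is an orthonormal basis of \(K_1\) in which all \(e^\alpha_{rs}\) are \(0/1\) matrices: take an orthonormal basis of the range of each \(e^\alpha_{11}\) and apply the \(e^\alpha_{r1}\) to it. In the same way, there is an orthonormal basis of \(K_2\) in which all \(T(e^\alpha_{rs})\) are \(0/1\) matrices. Passing to these bases replaces \(\chi\) by an equivalent state.

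The \(e^\alpha_{rs}\) form an orthogonal basis of \(\A\), and \(T\) vanishes on \(\A^\perp\). Therefore
\[T(X)=\sum_{\alpha,r,s}\frac{\Tr(e^\alpha_{sr}X)}{\Tr(e^\alpha_{ss})}\,T(e^\alpha_{rs}).\]
So all entries of \(T\), and hence of \(\Phi_\chi\), are nonnegative. Lemma~\ref{lemma:entries} completes the proof.
\end{proof}

\subsection{The cancellation theorem}

\begin{theorem}\label{thm:three}
Let \(\psi\), \(\phi\) and \(\chi\) be \(n\)-partite states with \(\psi\otimes\chi\cong\phi\otimes\chi\). If \(\rho_j(\chi)\) has a repeated nonzero eigenvalue for at most three values of \(j\), then \(\psi\cong\phi\). In particular, the cancellation law holds for \(n\leq3\).
\end{theorem}
\begin{proof}
Number the parties so that the nonzero eigenvalues of \(\rho_j(\chi)\) are simple for \(j\geq4\). By Lemma~\ref{lemma:eigen}, there is a finite-dimensional catalyst in a space \(K_1\otimes K_2\otimes K_3\), the other parties being one-dimensional. Choose such a catalyst with \(\dim K_1+\dim K_2\) as small as possible.

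Lemma~\ref{lemma:partial} gives a catalyst \(\chi'\in K_1\otimes K_2\otimes K\) for which \(\Phi_{\chi'}\) is a partial isometry. If \(\rho_1(\chi')\) or \(\rho_2(\chi')\) were not a multiple of the identity, then all of its eigenspaces would be proper subspaces, and Lemma~\ref{lemma:eigen} would contradict minimality. So \(I_\pi(\chi')>0\) for all \(\pi\), by Lemma~\ref{lemma:positive}. Corollary~\ref{cor:criterion} and Theorem~\ref{thm:complete} now give \(\psi\cong\phi\).
\end{proof}

\begin{corollary}\label{cor:roots}
If \(n\leq3\) and \(\psi^{\otimes N}\cong\phi^{\otimes N}\) for some \(N\geq1\), then \(\psi\cong\phi\).
\end{corollary}
\begin{proof}
Combine Lemma~\ref{lemma:copies} with Theorem~\ref{thm:three}.
\end{proof}

There is also a condition on \(\psi\) alone that rules out catalysis, for any number of parties.

\begin{theorem}\label{thm:rigid}
Suppose that every \(\rho_j(\psi)\) is invertible and has simple eigenvalues, and that no coefficient of \(\psi\) in the corresponding eigenbases is zero. If \((\psi,\phi)\) has a catalyst, then \(\psi\cong\phi\).
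\end{theorem}
\begin{proof}
Choose a finite-dimensional catalyst \(\chi\in K_1\otimes\cdots\otimes K_n\) with \(\sum_j\dim K_j\) minimal. By Lemma~\ref{lemma:eigen}, one exists and every \(\rho_j(\chi)\) is a multiple of the identity. It follows that \(\rho_j(\psi)\) and \(\rho_j(\phi)\) have the same nonzero eigenvalues, with multiplicities. So we may assume that they are equal and diagonal.

The local unitaries \(W_j\) taking \(\psi\otimes\chi\) to \(\phi\otimes\chi\) then commute with \(\rho_j(\psi)\otimes\one\). Hence \(W_j=\sum_a\ket a\bra a\otimes U_{j,a}\), and
\[\psi(a_1,\dots,a_n)\,(U_{1,a_1}\otimes\cdots\otimes U_{n,a_n})\chi=\phi(a_1,\dots,a_n)\,\chi.\]
Thus \(\chi\) is an eigenvector of every \(U_{1,a_1}\otimes\cdots\otimes U_{n,a_n}\). Comparing two tuples that differ only in position \(j\), we see that \(\chi\) is an eigenvector of \(U_{j,a}^\dagger U_{j,b}\), acting on party \(j\). As \(\rho_j(\chi)\) is invertible, this operator is a scalar. So \(U_{j,a}=\theta_j(a)U_j\) for a unitary \(U_j\) and phases \(\theta_j(a)\). Up to a global phase, \(\phi\) is therefore obtained from \(\psi\) by the diagonal unitaries \(\theta_j\).
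\end{proof}

\section{Catalysts shared by four parties}\label{sec:four}

\subsection{States from cochains}

\begin{definition}
Let \(G\) be a finite abelian group. For a function \(\omega:G^3\to U(1)\), define the four-partite state
\[\Delta(G,\omega)=|G|^{-3/2}\sum_{x,y,z\in G}\omega(x,y,z)\,\ket{y,z}\otimes\ket{x+y,z}\otimes\ket{x,y+z}\otimes\ket{x,y}.\]
The \emph{coboundary} of a function \(\beta:G^2\to U(1)\) is
\[\delta\beta(x,y,z)=\frac{\beta(y,z)\,\beta(x,y+z)}{\beta(x+y,z)\,\beta(x,y)}.\]
\end{definition}

The tensor product of \(\Delta(G,\omega)\) and \(\Delta(G',\omega')\) is the state of the group \(G\times G'\) and the product of \(\omega\) and \(\omega'\).

\begin{lemma}\label{lemma:moves}
The equivalence class of \(\Delta(G,\omega)\) does not change if \(\omega\) is multiplied by a coboundary, or if the same automorphism of \(G\) is applied to the three arguments of \(\omega\).
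\end{lemma}
\begin{proof}
To multiply by \(\delta\beta\), parties \(1\) and \(3\) apply \(\ket{x,y}\mapsto\beta(x,y)\ket{x,y}\), and parties \(2\) and \(4\) apply its inverse. For an automorphism \(\alpha\), every party applies \(\ket{x,y}\mapsto\ket{\alpha^{-1}x,\alpha^{-1}y}\).
\end{proof}

Let \(p\) be a prime. For \(y\in\FF_p\), let \(\tilde y\) be its representative in \(\{0,\dots,p-1\}\), and let
\[c(y,z)=\big(\tilde y+\tilde z-\widetilde{y+z}\big)/p\in\{0,1\}\]
be the carry in the addition of \(y\) and \(z\). Note that \(\sum_yc(y,z)=\tilde z\). For \(k\in\FF_p\), put
\[\Delta_k=\Delta(\FF_p,\omega_k),\qquad\omega_k(x,y,z)=\zeta^{kx\,c(y,z)}.\]

\begin{example}\label{ex:ququarts}
For \(p=2\) we have \(\omega_k(x,y,z)=(-1)^{kxyz}\). Reading each pair of bits as a binary number,
\begin{align*}
\sqrt8\,\Delta_k={}&\ket{0000}+\ket{1110}+\ket{2211}+\ket{3301}\\
&+\ket{0222}+\ket{1332}+\ket{2033}+(-1)^k\ket{3123}.
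\end{align*}
\end{example}

The invariant in the next lemma is, up to normalisation, the Dijkgraaf--Witten partition function of a lens space \cite{DW}. We compute it directly.

\begin{lemma}\label{lemma:lens}
Define permutations of \(\Omega=\FF_p\times\{+1,-1\}\) by
\begin{align*}
\pi_1(l,e)&=(l,e),&\pi_2(l,e)&=(l+e,e),\\
\pi_3(l,e)&=(l-e,-e),&\pi_4(l,e)&=(l,-e).
\end{align*}
Then \(I_\pi(\Delta_k)=p^{3-6p}\,\gamma(k)\).
\end{lemma}
\begin{proof}
A nonzero term of \eqref{eq:inv} assigns, for each \(a\in\Omega\), a triple \((x_a,y_a,z_a)\) to the factor \(\Delta_k\) and a triple \((x'_a,y'_a,z'_a)\) to the factor \(\overline{\Delta_k}\). The four parties impose the conditions
\begin{align*}
y'_a&=y_a,&z'_a&=z_a,\\
x'_a+y'_a&=x_{\pi_2a}+y_{\pi_2a},&z'_a&=z_{\pi_2a},\\
x'_a&=x_{\pi_3a},&y'_a+z'_a&=y_{\pi_3a}+z_{\pi_3a},\\
x'_a&=x_{\pi_4a},&y'_a&=y_{\pi_4a}.
\end{align*}
The six conditions without a sum say that the two triples at \(a=(l,e)\) have the form \((x_e,y_l,z_e)\) and \((x_{-e},y_l,z_e)\). The other two become
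\[y_{l+e}-y_l=x_{-e}-x_e\qquad\text{and}\qquad y_l-y_{l-e}=z_{-e}-z_e.\]
So the solutions are given by four free parameters \(x_+,y_0,z_+,u\in\FF_p\), with
\[x_-=x_++u,\qquad y_l=y_0+lu,\qquad z_-=z_++u.\]
The corresponding term is \(p^{-6p}\zeta^{kS}\), where
\[S=\sum_{l,e}(x_e-x_{-e})\,c(y_l,z_e)=u\sum_l\big(c(y_l,z_-)-c(y_l,z_+)\big).\]
If \(u\neq0\), then \(y_l\) runs through \(\FF_p\), so \(S=u(z_--z_+)=u^2\). If \(u=0\), then \(S=0=u^2\) as well. Summing over the four parameters gives the result.
\end{proof}

\subsection{Cancellation fails for four parties}

The equivalences in the next two theorems express standard identities in \(H^3(\FF_p^2,U(1))\). We give the coboundaries explicitly.

\begin{theorem}\label{thm:four}
The states of Example~\ref{ex:ququarts} satisfy
\[\Delta_1\otimes\Delta_1\cong\Delta_0\otimes\Delta_1,\]
but \(\Delta_1^{\otimes N}\not\cong\Delta_0^{\otimes N}\) for every \(N\geq1\).
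\end{theorem}
\begin{proof}
The invariant of Lemma~\ref{lemma:lens} vanishes on \(\Delta_1\) and not on \(\Delta_0\). It is multiplicative, so the second statement follows.

Write the three arguments in \(\FF_2^2\) as \((x,x')\), \((y,y')\) and \((z,z')\). Then \(\Delta_1\otimes\Delta_1=\Delta(\FF_2^2,\omega)\) with \(\omega=(-1)^{xyz+x'y'z'}\). Identify \(\FF_2\) with \(\{0,1\}\) and put
\[\beta\big((x,x'),(y,y')\big)=i^{xy'}\cdot(-1)^{xx'y}\cdot(-1)^{x'yy'}.\]
The coboundary of the first factor is \(i\) to the power
\[yz'-(x+y-2xy)z'+x(y'+z'-2y'z')-xy'=2xyz'-2xy'z',\]
so it equals \((-1)^{xyz'+xy'z'}\). Expanding modulo \(2\), the coboundaries of the other two factors are \((-1)^{xy'z+x'yz}\) and \((-1)^{x'yz'+x'y'z}\). Hence
\[\omega\cdot\delta\beta=(-1)^{(x+x')(y+y')(z+z')}.\]
The automorphism \((x,x')\mapsto(x,x+x')\) turns this into \((-1)^{x'y'z'}\), which is the function belonging to \(\Delta_0\otimes\Delta_1\). Now apply Lemma~\ref{lemma:moves}.
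\end{proof}

\begin{remark}
In this conversion, each party applies one diagonal gate and two CNOT gates. Without the catalyst, it is impossible even by stochastic LOCC, in either direction. Indeed, all one-party marginals of \(\Delta_0\) and \(\Delta_1\) are maximally mixed. Local operators taking one to the other would thus be invertible. By the Kempf--Ness theorem \cite{KN}, two unit vectors with maximally mixed marginals that are related by invertible local operators are also related by local unitaries.
\end{remark}

Theorem~\ref{thm:four} shows that a catalyst can succeed where no number of copies does. Extra copies can also help on their own.

\begin{theorem}\label{thm:square}
Let \(p\) be odd and let \(\nu\in\FF_p\) be a nonsquare. Then \(\Delta_1\otimes\Delta_1\cong\Delta_\nu\otimes\Delta_\nu\), but \(\Delta_1\not\cong\Delta_\nu\).
\end{theorem}
\begin{proof}
The second statement follows from Lemma~\ref{lemma:lens}, since \(\gamma(\nu)\neq\gamma(1)\).

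For linear forms \(f\) and \(g\) on \(G=\FF_p^2\), define
\[[f,g](x,y,z)=\zeta^{f(x)\,c(g(y),g(z))}.\]
Clearly \([f+h,g]=[f,g][h,g]\). For the second argument, put \(e(y)=c(g(y),h(y))\). The definition of \(c\) gives
\begin{multline*}
c\big(g(y),g(z)\big)+c\big(h(y),h(z)\big)-c\big((g+h)(y),(g+h)(z)\big)\\
=e(y)+e(z)-e(y+z).
\end{multline*}
Therefore \([f,g][f,h]=[f,g+h]\cdot\delta\beta\), where \(\beta(x,y)=\zeta^{-f(x)e(y)}\). So the bracket is additive in both arguments, up to coboundaries.

Now let \(f\) and \(g\) be the two coordinates of \(G\), so that \(\Delta_k\otimes\Delta_k=\Delta(G,[f,f]^k[g,g]^k)\). Write \(\nu=r^2+s^2\). The linear map with coordinates \(rf+sg\) and \(sf-rg\) is an automorphism of \(G\). It turns \([f,f][g,g]\) into
\[[rf+sg,\,rf+sg]\,[sf-rg,\,sf-rg].\]
On expanding, the mixed terms cancel and we obtain \([f,f]^\nu[g,g]^\nu\), up to a coboundary. Lemma~\ref{lemma:moves} gives the first statement.
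\end{proof}

\begin{corollary}\label{cor:threshold}
The following are equivalent.
\begin{enumerate}[(i)]
\item The cancellation law \eqref{eq:law} holds for all \(n\)-partite states.
\item For all \(n\)-partite states and all \(N\geq1\), \(\psi^{\otimes N}\cong\phi^{\otimes N}\) implies \(\psi\cong\phi\).
\item \(n\leq3\).
\end{enumerate}
\end{corollary}
\begin{proof}
For \(n\leq3\), use Theorem~\ref{thm:three} and Corollary~\ref{cor:roots}. For \(n\geq4\), add one-dimensional parties to the states in Theorems~\ref{thm:four} and~\ref{thm:square}.
\end{proof}

To obtain counterexamples that are entangled across every bipartition of the \(n\) parties, tensor both states with an \(n\)-partite GHZ state. Its coefficients are nonnegative, so none of its invariants vanishes.

\section{Applications}\label{sec:applications}

\subsection{Mixed states and LOCC}

\begin{corollary}
Let \(\varrho\), \(\varrho'\) and \(\sigma\) be finite-dimensional bipartite density operators. If \(\varrho\otimes\sigma\) and \(\varrho'\otimes\sigma\) are equivalent under local unitaries, then so are \(\varrho\) and \(\varrho'\). This fails for tripartite density operators.
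\end{corollary}
\begin{proof}
Two density operators are equivalent under local unitaries if and only if their purifications on one extra party are equivalent. Apply Theorem~\ref{thm:three} for the first statement, and trace out one party in Theorem~\ref{thm:four} for the second.
\end{proof}

A mixed catalyst does not help pure tripartite states either, since its purifying system can be given to the third party.

The next corollary extends the irreversibility result of \cite{JP} to three parties.

\begin{corollary}
Let \(\psi\) and \(\phi\) be normalised tripartite states. If each can be converted into the other by LOCC with a finite-dimensional pure catalyst, then \(\psi\cong\phi\). This fails for four parties.
\end{corollary}
\begin{proof}
The entropy of a one-party marginal is additive, and it does not increase under an LOCC conversion of pure states. So \(\psi\) and \(\phi\) have the same one-party entropies. By \cite{BPRST}, if one pure state can be converted into another by LOCC and they have the same one-party entropies, then they are equivalent. Hence \(\psi\otimes\chi\cong\phi\otimes\chi\) for either of the two catalysts \(\chi\), and Theorem~\ref{thm:three} applies. Theorem~\ref{thm:four} gives the counterexample.
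\end{proof}

\subsection{Qubit stabiliser states do not decompose uniquely}

Consider stabiliser states of qudits of prime dimension \(p\), where a party may hold any number of qudits. Following \cite{EKK}, two such states are \emph{party-local Clifford (PLC) equivalent} if they are related by a Clifford operator at each party. A state is \emph{indecomposable} if it is not PLC equivalent to a tensor product of two stabiliser states on fewer qudits. Every stabiliser state is PLC equivalent to a tensor product of indecomposable ones. The question is whether the factors are unique, up to order and PLC equivalence.

For a symmetric bilinear form \(B\) on an \(h\)-dimensional \(\FF_p\)-vector space \(V\), define
\[R(B)=p^{-5h/2}\sum_{x_1,\dots,x_5\in V}\zeta^{\sum_jB(x_j,x_{j+1})}\,\ket{x_1}\otimes\cdots\otimes\ket{x_5},\]
with indices modulo \(5\). After choosing a basis of \(V\), this is a graph state with \(h\) qudits for each of five parties. An invertible linear map \(L\) induces a Clifford operator \(\ket x\mapsto\ket{Lx}\), so the PLC class depends only on the isometry class of \(B\). For an orthogonal sum, \(R(B\perp B')=R(B)\otimes R(B')\).

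For \(k\neq0\), let \(R_k\) be the state of the form \((x,y)\mapsto kxy\) on \(\FF_p\). It is the graph state of a \(5\)-cycle with edge weights \(k\). Each party holds one qudit, so a decomposition of \(R_k\) would make it a product across a bipartition of the parties. The cycle is connected, so \(R_k\) is indecomposable.

\begin{lemma}\label{lemma:ring}
There is a tuple \(\pi\) of five permutations of \(\{1,2,3,4\}\) such that \(I_\pi(R_k)=p^{-8}\gamma(k)\) for every prime \(p\) and every \(k\neq0\).
\end{lemma}
\begin{proof}
Let
\[\sigma_1=(12)(34),\quad\sigma_2=(13)(24),\quad\sigma_3=(123),\quad\sigma_4=(134),\quad\sigma_5=(243).\]
Composing from right to left, \(\sigma_5\sigma_4\sigma_3\sigma_2\sigma_1\) is the identity. So there are \(\pi_1,\dots,\pi_5\) with \(\pi_{j+1}\pi_j^{-1}=\sigma_j\) for all \(j\) modulo \(5\). By \eqref{eq:inv},
\[I_\pi(R_k)=p^{-20}\sum_{x_1,\dots,x_5\in\FF_p^4}\zeta^{kQ},\qquad Q=\sum_{j=1}^5\sum_{a=1}^4x_j(a)\big(x_{j+1}(a)-x_{j+1}(\sigma_ja)\big).\]
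The terms with \(j\leq4\) are linear in \(x_2\) or in \(x_4\). Summing over these two vectors gives a factor \(p^8\) and imposes, for all \(a\), the conditions
\begin{align*}
x_1(a)-x_1(\sigma_1^{-1}a)+x_3(a)-x_3(\sigma_2a)&=0,\\
x_3(a)-x_3(\sigma_3^{-1}a)+x_5(a)-x_5(\sigma_4a)&=0.
\end{align*}
With \(u=x_1(1)-x_1(2)\), the first set of conditions says that
\[x_1(4)-x_1(3)=x_3(3)-x_3(1)=x_3(2)-x_3(4)=u.\]
The second then says that \(x_3(1)=x_3(2)\), \(x_5(1)=x_5(4)\) and \(x_5(1)-x_5(3)=u\). So, up to adding a constant vector to each of \(x_1\), \(x_3\) and \(x_5\), the solutions are
\[x_1=(u,0,-u-v,-v),\qquad x_3=(0,0,u,-u),\qquad x_5=(0,w,-u,0),\]
with \(u,v,w\in\FF_p\). The remaining term of \(Q\), with \(j=5\), does not depend on the three constants and equals \(wv+u(u+v)\). Hence
\[I_\pi(R_k)=p^{-20}\cdot p^8\cdot p^3\sum_{u,v,w}\zeta^{k(u^2+uv+vw)}=p^{-8}\gamma(k),\]
because the sum over \(w\) forces \(v=0\).
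\end{proof}

For qubits, we split one state over \(\FF_8\) in two ways. The first way uses a trace-orthogonal basis, which identifies a stabiliser state over \(\FF_{2^h}\) with a binary one having \(h\) qubits per party, see \cite{AK} and \cite[Section~3.1]{BMS}.

\begin{theorem}\label{thm:qubit}
Let \(p=2\). There is a five-partite stabiliser state \(D\), with two qubits per party, such that \(R_1\otimes R_1\otimes R_1\) is PLC equivalent to \(R_1\otimes D\), while \(D\not\cong R_1\otimes\xi\) for every state \(\xi\). Hence the decomposition of a qubit stabiliser state into indecomposable ones is not unique, even if the factors are compared under arbitrary local unitaries.
\end{theorem}
\begin{proof}
Let \(B(x,y)=\tr(xy)\) on \(V=\FF_8\), where \(\tr\) is the trace to \(\FF_2\). The three roots of \(X^3+X^2+1\) form an orthonormal basis for \(B\). So \(R(B)\) is PLC equivalent to \(R_1\otimes R_1\otimes R_1\).

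On the other hand, \(\tr(1)=1\), so \(\FF_8\) is the orthogonal sum of \(\FF_2\) and the plane \(\ker(\tr)\). The restriction \(B_0\) of \(B\) to this plane is nondegenerate, and it is alternating because \(\tr(x^2)=\tr(x)\). Put \(D=R(B_0)\). Then \(R(B)\) is PLC equivalent to \(R_1\otimes D\).

In coordinates \(x_j=(y_j,z_j)\) on the plane, the coefficients of \(D\) are proportional to \((-1)^{\sum_jz_j(y_{j-1}+y_{j+1})}\). Hadamard gates on the qubits \(z_j\) turn \(D\) into a positive multiple of
\[\sum_{y\in\FF_2^5}\ \bigotimes_{j=1}^5\ket{y_j,\,y_{j-1}+y_{j+1}}.\]
This state has nonnegative coefficients, so all invariants of \(D\) are positive. By Lemma~\ref{lemma:ring}, some invariant vanishes on \(R_1\), and hence on every \(R_1\otimes\xi\).

Decomposing \(D\) into indecomposable states therefore gives a decomposition of \(R(B)\) in which exactly one factor is equivalent to \(R_1\). The first decomposition has three such factors.
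\end{proof}

In particular, \(R_1\) is a catalyst for the inequivalent states \(R_1\otimes R_1\) and \(D\), and this conversion uses CNOT gates only.

\subsection{Uniqueness also fails in odd prime dimension}

\begin{theorem}\label{thm:odd}
Let \(p\) be odd and let \(\nu\in\FF_p\) be a nonsquare. Then \(R_1\otimes R_1\) and \(R_\nu\otimes R_\nu\) are PLC equivalent, but the indecomposable states \(R_1\) and \(R_\nu\) are not equivalent under local unitaries.
\end{theorem}
\begin{proof}
Write \(\nu=r^2+s^2\). The substitution \((x,x')\mapsto(rx+sx',sx-rx')\) multiplies the standard dot product on \(\FF_p^2\) by \(\nu\). So the two forms are isometric, which gives the PLC equivalence. By Lemma~\ref{lemma:ring}, \(I_\pi(R_\nu)=-I_\pi(R_1)\neq0\).
\end{proof}

\begin{remark}
Theorem~\ref{thm:odd} shows that the uniqueness statement for odd \(p\) in \cite{EKK} needs a qualification. In the language of that paper, the commutation matrices of \(R_\nu\) are those of \(R_1\) multiplied by \(\nu\). This rescaling can be undone locally on two copies, but not on one.

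For \(p\equiv3\pmod4\) we can take \(\nu=-1\), and then \(R_\nu\) is the complex conjugate of \(R_1\). Stabiliser states that are locally inequivalent to their complex conjugates also arise from anyon theories, see \cite{ELLMPY}.
\end{remark}

\section{Conclusion}

Neither catalysts nor extra copies enlarge the local unitary class of a pure state of at most three parties, and both can do so from four parties onwards. Stabiliser states of five parties fail to decompose uniquely in every prime dimension.

The following questions remain.

\begin{enumerate}[(i)]
\item Fix a state \(\psi\) of four or more parties. Do the states \(\phi\) for which \((\psi,\phi)\) has a catalyst fall into finitely many equivalence classes? Theorem~\ref{thm:rigid} gives a condition under which there is only one.
\item By Lemma~\ref{lemma:eigen}, a catalyst can always be taken finite-dimensional, with maximally mixed marginals. Can its dimension be bounded in terms of the dimension of \(\psi\)?
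\item Does the cancellation law hold for three parties if local unitaries are replaced by invertible local operators? This asks whether Kronecker factors of tensors of order three can be cancelled. Our proof does not carry over, since polynomial invariants need not separate the orbits of a noncompact group.
\end{enumerate}

\end{document}
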